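\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\J}{\mathcal J}

\title{Sharp Long-Game Asymptotics for Reputation and Competition\\ in Job-Market Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A firm that pursues the best job candidate may come away with nobody, but each success makes it more attractive in later years. Kleinberg and Oren modeled this trade-off as a $k$-round game between two firms, with a strong candidate of quality $1$ and a weak candidate of quality $q$ in every round. Their main theorem is a lower bound on the ratio of equilibrium welfare to optimal welfare, which comes within $O((\ln k)^{-1/3})$ of an explicit limit.

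We find the exact rate of convergence for every $q$. The rate has a phase transition: it is $(\ln k)^2/k$ for $q<1/2$, it is $\sqrt{(\ln k)/k}$ for $q=1/2$, and it is $1/\sqrt k$ for $q>1/2$. The leading constant is explicit in the first two cases, and in the third it is determined by a Brownian war of attrition. The expansions extend to arbitrary initial reputations, and for irrational $q<1/2$ they hold for every subgame perfect equilibrium.
\end{abstract}

\section{Introduction}

When two firms make offers to the same candidate, one of them hires nobody, and a good candidate further down the list goes without an offer. Firms accept this waste because reputation feeds on itself: a strong hire this year improves the odds next year. Kleinberg and Oren \cite{KO} isolated this tension in a simple dynamic game and asked how much welfare it costs over a long horizon.

Their answer is a limit, and their bound needs exponentially many rounds to approach it. It leaves open how long the struggle for reputation lasts, and whether the limit describes games of moderate length. We answer both questions by finding the second term of the equilibrium welfare.

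\paragraph{The model.}
The game $G_k(x_1,x_2)$ has two players, whose initial reputations $x_1,x_2$ are positive integers. In each of $k$ rounds there is a strong candidate of quality $1$ and a weak one of quality $q\in(0,1)$, and each player makes one offer. A lone offer is accepted. A candidate with two offers picks a player with probability proportional to its reputation. Hiring the strong candidate adds $1$ to a player's reputation, and a player's utility is the total quality it hires.

The \emph{higher} player is the one with the larger reputation (player 1 in case of a tie). In the \emph{canonical equilibrium}, the higher player always goes for the strong candidate and the lower player best-responds, choosing the weak candidate when indifferent. Let $W_k$ be the expected sum of utilities in this equilibrium. The \emph{performance ratio} is $W_k/((1+q)k)$.

\paragraph{Overview of Results.}
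Let $r=\min\{q,\half\}$. The main theorem of \cite{KO} (Theorem 4.6 there) gives
\[
W_k\ge \big(1+2qr-O((\ln k)^{-1/3})\big)k\qquad\text{for }x_1=x_2=1 .
\]
The ratio is stated there to converge to $(1+2qr)/(1+q)$; for $q<\half$ the matching upper bound is argued only informally. We know of no later improvement.

Let $f$ be the density of the $\mathrm{Beta}(x_1,x_2)$ distribution, and let $\bar f(\theta)=f(\theta)+f(1-\theta)$. Our main result (Theorems \ref{thm:low}, \ref{thm:half} and \ref{thm:high}) is that for all fixed $q,x_1,x_2$, as $k\to\infty$,
\[
W_k=\begin{cases}
\displaystyle \Big(1+q\int_0^q\bar f\Big)k-\Big(\frac q2\,\frac{d}{dq}\big[q(1-q)\bar f(q)\big]+o(1)\Big)\ln^2k & \text{if } q<\half,\\[3mm]
\displaystyle \frac32k-\Big(\frac\pi4 f(\half)+o(1)\Big)\sqrt{k\ln k} & \text{if } q=\half,\\[3mm]
(1+q)k-\big(A_q f(\half)+o(1)\big)\sqrt k & \text{if } q>\half .
\end{cases}
\]
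Here $A_q\in(0,\infty)$ depends only on $q$. We characterize it through a Brownian stopping game, but we do not have a closed form. For $x_1=x_2=1$ we have $f\equiv1$, and the first line reads
\[
W_k=(1+2q^2)k-\big(q(1-2q)+o(1)\big)\ln^2k .
\]
So in $G_k(1,1)$ the second term is nonzero for every $q$, and the ratio approaches its limit from below. We also show that for irrational $q<\half$ there is no other subgame perfect equilibrium. This covers $q=\sqrt{1.5}-1$, the value that minimizes the limiting ratio.

The smallness of the second term for $q<\half$ is the surprising part. Under any strategy, a weak firm needs time to learn that it should give up, and a viable firm sometimes gives up by mistake. One expects these effects to change the welfare by order $\sqrt k$. We prove an identity showing that under optimal play they cancel. What remains depends on where the quitting boundary lies relative to the integers, and we evaluate it by showing that the boundary is equidistributed modulo $1$. For $q\ge\half$ the lower player's only reason to compete is the hope of driving its rival out, and the cancellation disappears.

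\paragraph{Further Related Work.}
The links between this game, Polya urns and one-armed bandits are due to \cite{KO}. The finite-horizon Bayesian one-armed bandit goes back to Bradt, Johnson and Karlin \cite{BJK}; its asymptotics were studied by Chernoff and Ray \cite{CR} and by Burnetas and Katehakis \cite{BK}. Lai \cite{Lai} showed that Bayes regret in bandit problems is of order $\ln^2k$, found its constant, and introduced confidence levels of the form $\ln(k/t)$; see also \cite{Kau}. Lemma \ref{lem:regret} adapts his argument. Regret estimates control only the utility of the player who decides when to stop. Welfare depends on the expected stopping time of the exactly optimal rule, which is a derivative of the value and needs finer information.

Jiang et al.\ \cite{JFRT} study how long urn competitions last when nobody can leave. Equilibria of stopping games driven by diffusions are studied in \cite{DFM,DGM}, in time-homogeneous settings. Our treatment of the Brownian limit borrows the stability of barrier hitting times from Loynes \cite{Loy} and the idea of the sliding method from \cite{BN}.

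\section{The Canonical Equilibrium and the Urn}\label{sec:prelim}

Throughout, $k$ is large. The letters $c,C$ denote positive constants that do not depend on $k$ and may change from line to line.

We view the game from the side of one player. Put $t_0=x_1+x_2$ and $K=t_0+k$. The total reputation grows by one per round, so we use it as a clock. In \emph{state} $(a,t)$ the player has reputation $a$, the total is $t$, the player's \emph{share} is $p=a/t$, and $n=K-t$ rounds remain. Let $V(a,t)$ be its equilibrium utility from those rounds, minus $qn$.

We use four facts from \cite[Claim 2.2 and Proposition 2.3]{KO}.
\begin{itemize}
\item The canonical strategies form a subgame perfect equilibrium.
\item A lower player who goes for the weak candidate does so in all later rounds. We say that it has \emph{quit}.
\item A player's utility is nondecreasing in its own reputation and nonincreasing in its opponent's.
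\item The higher player's utility is at least the lower player's.
\end{itemize}
So states with $t<K$ are of two kinds. If the lower player has quit, then $V=0$ for it and $V=(1-q)n$ for its opponent. If the players compete, then $V>0$ for the lower player. Hence $0\le V\le(1-q)n$, and a player who has quit at $(a,t)$ has also quit at $(a',t)$ for $a'<a$. If $\tau$ is the number of rounds of competition, then
\[
W_k=(1+q)k-q\,\E\tau .
\]
We also have $V(a,t)\ge p-q+pV(a+1,t+1)+(1-p)V(a,t+1)$, with equality if the players compete. For a player who has quit this is the best-response condition, and for its opponent it follows from $V\le(1-q)n$.

\paragraph{The urn process.}
Let $(a_u)_{u\ge t}$ be the Polya urn started from $(a,t)$, and let $p_u=a_u/u$. We let the urn run whether or not the players still compete. Equivalently, draw $\theta$ from the $\mathrm{Beta}(a,t-a)$ density $f_{a,t}$, and let the player win each round independently with probability $\theta$. This makes sense for real $a\in(0,t)$. At time $u$ the posterior density of $\theta$ is $f_{a_u,u}$, with mean $p_u$. We write $\Prob_\theta,\E_\theta$ for conditioning on $\theta$, and $S_j$ for the number of wins in the first $j$ rounds.

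Iterating the inequality above, every stopping time $\sigma\in[t,K]$ satisfies
\begin{equation}\label{eq:basic}
V(a,t)\ \ge\ \E\Big[\sum_{u=t}^{\sigma-1}(p_u-q)+V(a_\sigma,\sigma)\Big],
\end{equation}
with equality if the players compete at all times before $\sigma$.

The following standard estimates are proved in Appendix \ref{app:prelim}. Here $\KL$ is the relative entropy of Bernoulli distributions.

\begin{lemma}\label{lem:urn}
\begin{enumerate}
\item[(a)] For every $\lambda$, $\exp(\lambda p_u+\lambda^2/(8u))$ is a supermartingale. Hence $\Prob(|\theta-p|\ge y)\le2e^{-2ty^2}$.
\item[(b)] If $a,t-a\ge1$, then $f_{a,t}(\theta)\asymp\frac{\sqrt{tp(1-p)}}{\theta(1-\theta)}e^{-t\KL(p,\theta)}$. For fixed $r\in(0,\half]$ and $1\le a\le rt$, we have $\Prob(\theta\ge r+\frac1{4\sqrt t})\ge ce^{-Ct(r-p)^2}$.
\item[(c)] From player 1's initial state, $\Prob(a_T=a)=O(1/T)$. As $T\to\infty$, this probability is $(f(a/T)+o(1))/T$, uniformly for $a/T$ in compact subsets of $(0,1)$.
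\item[(d)] From the initial state, if $t_0\le v<T$ and $y\ge4t_0/v$, then
\[
\Prob\Big(\max_{v\le u\le T}|p_u-p_T|\ge y\ \Big|\ a_T\Big)\le2\exp\Big(-\frac{cy^2}{1/v-1/T}\Big).
\]
\end{enumerate}
\end{lemma}

\paragraph{Other equilibria.}
For most $q<\half$, nothing is lost by studying the canonical equilibrium.

\begin{proposition}
If $q<\half$ is irrational, then the canonical equilibrium is the only subgame perfect equilibrium, even among mixed and history-dependent strategies.
\end{proposition}
\begin{proof}
We use induction on the number $n$ of rounds, so all continuation utilities are canonical. For the higher player, going for the strong candidate is strictly dominant. It pays at least $\half>q$ in the current round, and by monotonicity its continuation utility is at least as good. The lower player's reply is unique unless it is indifferent. In that case the canonical strategy quits, so competing is worth exactly $qn$. But competing is worth $\alpha+q\alpha'$, where the expected numbers $\alpha,\alpha'$ of strong and weak hires are rational and $\alpha'\le n-1$. This makes $q$ rational.
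\end{proof}

\section{Analyzing the Long Game when $q<1/2$}\label{sec:low}

In this section $q<\half$ and $\nu=q(1-q)$. The proof has four parts. Subsection \ref{sub:bandit} reduces the game to a one-armed bandit, and Subsection \ref{sub:boundary} locates the bandit's stopping boundary. Subsection \ref{sub:length} expresses the expected stopping time through the fractional parts of this boundary, and Subsection \ref{sub:wrap} averages them. The longer technical proofs are in Appendix \ref{app:low}.

\subsection{From the Game to a Bandit}\label{sub:bandit}

For real $a\in(0,t)$ and integer $t<K$, define
\[
Q(a,t)=\max_{t<\sigma\le K}\E\sum_{u=t}^{\sigma-1}(p_u-q)=\max_{t<\sigma\le K}\int_0^1(\theta-q)\,\E_\theta[\sigma-t]\,f_{a,t}(\theta)\,d\theta ,
\]
where $\sigma$ ranges over stopping times. This is the value of competing for at least one round against an opponent who never quits. With $Q(\cdot,K)=0$,
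\[
Q(a,t)=p-q+pQ(a+1,t+1)^++(1-p)Q(a,t+1)^+ .
\]
By induction, $Q(\cdot,t)$ is continuous and increases at rate at least $1/t$. Also $p-q\le Q\le p-q+n\E(\theta-q)^+$. So $Q(\cdot,t)$ has a unique root $\beta_t\in(0,qt]$, and it is optimal to continue while $a_u>\beta_u$. The upper bound on $Q$ and Lemma \ref{lem:urn}(a) give
\begin{equation}\label{eq:crude}
\beta_t\ge qt-C\sqrt{t\ln k}.
\end{equation}

\begin{lemma}\label{lem:test}
Suppose that $Q(a,t)\le0$.
\begin{enumerate}
\item[(a)] If $\gamma>0$, $J=\lceil6\gamma^{-2}\ln K\rceil$ and $n\ge2J$, then $\frac14n\gamma\,\Prob(\theta\ge q+\gamma)\le J\,\E(q-\theta)^++K^{-2}$. In particular, for fixed $\gamma$ and every $n$, $n\Prob(\theta\ge q+\gamma)=O(\ln k)$.
\item[(b)] If $a\ge1$ and $t\le k^{1/3}$, then $t(q-p)^2\ge c\ln k$. In particular, $a\ge1$ implies $t\ge c\ln k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Play $J$ rounds, and then play to the end if $S_J/J\ge q+\gamma/2$. By Hoeffding's inequality, this test errs with probability at most $K^{-3}$ when $\theta\le q$ or $\theta\ge q+\gamma$. The rule earns at most $Q\le0$, which gives (a). For (b), take $\gamma=1/(4\sqrt t)$ and apply Lemma \ref{lem:urn}(b) with $r=q$.
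\end{proof}

The game differs from the bandit because the opponent might quit. Near a player's own quitting boundary, this possibility is exponentially remote.

\begin{lemma}\label{lem:reduce}
For each player there are real numbers $b_t$ such that the player has quit at $(a,t)$ if and only if $a\le b_t$, and
\[
0\le\beta_t-b_t\le e^{-ct},\qquad -e^{-ct}\le Q(b_t,t)\le0 .
\]
Let $\tau_i$ be the number of rounds before the urn meets player $i$'s quitting set, capped at $k$. Then $\E[k-\tau]=\E[k-\tau_1]+\E[k-\tau_2]+O(1)$.
\end{lemma}
\begin{proof}
By \eqref{eq:basic} we have $V\ge Q$. So a player quits only where $Q\le0$, and hence only where its share is at most $q$.

Take an integer state with $Q\le0$, so that $t\ge c\ln k$, and let $\gamma=(\half-q)/2$. On $[q+\gamma,1)$ the logarithmic derivative of $f_{a,t}$ is at most $-ct$. By Lemma \ref{lem:test}(a),
\[
n\Prob(\theta\ge\half)\le e^{-ct}\,n\Prob(\theta\ge q+\gamma)\le Ce^{-ct}\ln k .
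\]
When the share is at least $1-q$, the posterior mean of $(\theta-\half)^+$ is at least $\half-q$. By optional stopping, for some $c_1>0$,
\begin{equation}\label{eq:remote}
n\,\Prob(\text{the share ever reaches }1-q)\le Cn\Prob(\theta\ge\half)\le e^{-c_1t}.
\end{equation}
The opponent cannot quit before this event occurs. So if the players compete at $(a,t)$, equality in \eqref{eq:basic} gives $0<V\le Q+e^{-c_1t}$.

Since $Q$ increases at rate at least $1/t>e^{-c_1t}$, the only integer $a\le\beta_t$ at which the players can compete is the largest one. If they do, choose $b_t$ just below it, with $Q(b_t,t)>-e^{-c_1t}$; then $\beta_t-b_t\le te^{-c_1t}$. Otherwise let $b_t=\beta_t$.

Finally, $\tau=\min(\tau_1,\tau_2)$. Applying \eqref{eq:remote} at time $t_0+\tau$ gives $\E[k-\max(\tau_1,\tau_2)]\le1$.
\end{proof}

The \emph{$b$-rule} from a real state $(a,t)$ plays one round and then continues while $a_u>b_u$. It departs from the optimal rule only by continuing at states with $-e^{-cu}\le Q\le0$. Therefore
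\begin{equation}\label{eq:nearopt}
\text{the $b$-rule earns } Q(a,t)-O(e^{-ct}).
\end{equation}
From now on we consider player 1, whose prior density is $f$. Define
\[
h(\theta)=\E_\theta\tau_1,\qquad \rho=h-k\mathbf 1_{\theta>q},\qquad D=\int\rho f,\qquad R=-\int(\theta-q)\rho f .
\]
Then $\E\tau_1=k\Prob(\theta>q)+D$, so our goal is to find $D$. The quantity $R=\int|\theta-q||\rho|f$ is the Bayes regret.

\begin{lemma}\label{lem:regret}
We have $R\le(\half\nu f(q)+o(1))\ln^2k$. For fixed $\eps>0$, $\rho(\theta)=O(\ln k)$ uniformly on $|\theta-q|\ge\eps$.
\end{lemma}

\subsection{When does the lower player give up?}\label{sub:boundary}

Let $\delta_T=q-\beta_T/T$. To control $\beta_T$ modulo $1$, we need the slope of the boundary as well as its position.

\begin{lemma}\label{lem:slope}
Fix $\eta>0$. Uniformly for $k^\eta\le T\le k^{1-\eta}$,
\[
\delta_T^2=(2\nu+o(1))\frac{\ln(k/T)}T,\qquad \beta_{T+1}-\beta_T=q-(\half+o(1))\delta_T .
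\]
\end{lemma}

The reason for the slope is as follows. On the boundary, the player's expected gain comes from values of $\theta$ just above $q$, and its equal expected loss comes from values near $q-\delta_T$. To keep the two in balance, the next observation must be equally good evidence for both, so it must lie at their midpoint.

\subsection{The Expected Length of the Competition}\label{sub:length}

Let $d_v=a_v-b_v$. Let $\zeta$ be the first time at which $d_\zeta\le0$, and let $Y$ be the number of losses up to that time. For $T<K$ define
\[
\mathcal E_T=\{a_T=\lfloor b_T\rfloor,\ d_v\ge d_T\text{ for all }v\le T\},\qquad z_T=\E[Y\mathbf 1_{\mathcal E_T}],\qquad s_T=b_T-\lfloor b_T\rfloor .
\]
We consider only those $T$ with $z_T>0$; they satisfy $T\ge c\ln k$. Let $m_T(\theta)$ be the expected number of rounds played, given $\theta$, by the $b$-rule from the real state $(b_T,T)$. Put $f_T=f_{\lfloor b_T\rfloor,T}$ and
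\[
w_T=z_T\int(\theta-q)^2m_Tf_T\ \ge0 .
\]

\begin{lemma}\label{lem:identity}
Up to additive errors $o(\ln^2k)$,
\[
\sum_Tw_T=2(1-q)R,\qquad D=\Big(\frac{f'(q)}{f(q)}-\frac2{1-q}\Big)R+\frac1{(1-q)\nu}\sum_Ts_Tw_T .
\]
\end{lemma}
\begin{proof}
We have $h(\theta)=\sum_{u=t_0}^{K-1}\Prob_\theta(\zeta>u)$, and the event $\{\zeta>u\}$ is increasing in the wins. By the Margulis--Russo formula \cite{Rus}, $(1-\theta)\frac d{d\theta}\Prob_\theta(\zeta>u)$ is the expected number of pivotal losses. These are the losses which, if turned into a win, would change $\zeta\le u$ into $\zeta>u$. Their number is $Y$ if $\min_{v\le u}d_v\in(-1,0]$, and zero otherwise.

Split according to the last time $T\le u$ at which this minimum is attained. The path up to $T$ must lie in $\mathcal E_T$. After $T$ it must satisfy $b_T+(a_v-a_T)>b_v$ for $T<v\le u$, and summing the probability of this over $u$ gives $m_T(\theta)$. The posterior density on $\mathcal E_T$ is $f_T$, so
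\begin{equation}\label{eq:russo}
(1-\theta)h'(\theta)f(\theta)=\sum_Tz_T\,m_T(\theta)f_T(\theta).
\end{equation}

Next we use the player's indifference on the boundary. By \eqref{eq:nearopt}, $\int(\theta-q)m_Tf_{b_T,T}=O(e^{-cT})$. Let
\[
\psi_s(\theta)=\Big(\frac{\theta(1-q)}{q(1-\theta)}\Big)^s=1+\frac s\nu(\theta-q)+O\Big(\frac{(\theta-q)^2}{1-\theta}\Big),
\]
where the error is uniform in $s\in[0,1]$ and $\theta\in(0,1)$. The function $\psi_{s_T}f_T$ is a bounded multiple of $f_{b_T,T}$. Hence $\int(\theta-q)\psi_{s_T}m_Tf_T=O(e^{-cT})$. Multiply by $z_T\le T$, sum over $T$, and use \eqref{eq:russo}. This gives the first equation below; the second is immediate from \eqref{eq:russo}.
\begin{align}
\int(\theta-q)(1-\theta)fh'&=-\frac1\nu\sum_Ts_Tw_T+O\Big(1+\int|\theta-q|^3fh'\Big),\label{eq:I1}\\
\int(\theta-q)^2(1-\theta)fh'&=\sum_Tw_T .\label{eq:I2}
\end{align}

It remains to integrate by parts. Let $\Phi\in C^1[0,1]$ satisfy $\Phi(q)=0$ and $\Phi'(\theta)=\alpha f(\theta)+\lambda f(q)(\theta-q)+o(|\theta-q|)$. By Lemma \ref{lem:regret},
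\[
\int\Phi h'=[\Phi\rho]_0^1-\int\Phi'\rho=-\alpha D+\lambda R+o(\ln^2k).
\]
For $\Phi=|\theta-q|^3f$ we have $\alpha=\lambda=0$. For the left side of \eqref{eq:I2} we have $\alpha=0$ and $\lambda=2(1-q)$. For the left side of \eqref{eq:I1} we have $\alpha=1-q$ and $\lambda=(1-q)f'(q)/f(q)-2$. Substituting proves the lemma.
\end{proof}

Since $0\le s_T<1$, we already have $D=O(\ln^2k)$. To get the constant, we must rule out a correlation between $w_T$ and $s_T$. A lower bound on the weights is enough, because Lemma \ref{lem:regret} bounds their total from above.

\begin{lemma}\label{lem:weights}
Fix $\eta>0$. Uniformly for $k^\eta\le T\le k^{1-\eta}$, we have $w_T\ge(1-o(1))(1-q)f(q)\delta_T^2$.
\end{lemma}

The weight $w_T$ is a product of a factor from the past and a factor from the future. Each involves the overshoot of a random walk, and the two overshoot constants cancel by time reversal.

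\subsection{Wrapping up the Proof}\label{sub:wrap}

\begin{theorem}\label{thm:low}
For $q<\half$,
\[
W_k=\Big(1+q\int_0^q\bar f\Big)k-\Big(\frac q2\frac d{dq}\big[q(1-q)\bar f(q)\big]+o(1)\Big)\ln^2k .
\]
\end{theorem}
\begin{proof}
Fix $\eta>0$ and cut $[k^\eta,k^{1-\eta}]$ into consecutive blocks, where a block starting at $T$ has length $H=\lfloor2/\delta_T\rfloor=o(T)$. By Lemma \ref{lem:slope}, $\delta$ is constant on a block up to a factor $1+o(1)$, and
\[
b_{T+j}=b_T+j(q-\delta_T/2)+o(1)\qquad(0\le j<H).
\]
For each fixed integer $\ell\ne0$, the geometric sum $\sum_{j<H}e^{2\pi i\ell j(q-\delta_T/2)}$ is $O(1)$. If $\ell q\notin\mathbb Z$, this is because its ratio stays away from $1$. If $\ell q\in\mathbb Z$, it is because $H\delta_T/2=1+O(\delta_T)$. By Weyl's criterion, the $s_T$ are asymptotically uniform on each block, so their average there is $\half+o(1)$.

Let $M=(1-q)\nu f(q)\ln^2k$. The sum of $\delta_T^2$ over our range is $(1-2\eta+o(1))\nu\ln^2k$. Applying Lemma \ref{lem:weights} and letting $\eta\to0$, we get
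\[
\sum_Ts_Tw_T\ge(\half-o(1))M,\qquad \sum_T(1-s_T)w_T\ge(\half-o(1))M .
\]
On the other hand, Lemmas \ref{lem:regret} and \ref{lem:identity} give $\sum_Tw_T\le(1+o(1))M$. So all three bounds are asymptotic equalities, and $R=(\half+o(1))\nu f(q)\ln^2k$. Now Lemma \ref{lem:identity} yields
\[
D=\half\big(\nu f'(q)+(1-2q)f(q)+o(1)\big)\ln^2k=\Big(\half\frac d{dq}\big[q(1-q)f(q)\big]+o(1)\Big)\ln^2k .
\]
Recall that $\E[k-\tau_1]=k\int_0^qf-D$. The same holds for player 2 with $f(1-\theta)$ in place of $f(\theta)$. The theorem follows from Lemma \ref{lem:reduce} and $W_k=k+q\E[k-\tau]$.
\end{proof}

\section{Analyzing the Long Game when $q\ge1/2$}\label{sec:high}

Now the lower player gains nothing in the short run by competing, and the game is a war of attrition. Write $y=|p-\half|$, $y_t=|p_t-\half|$ and $\omega_t=1/t-1/K=n/(tK)$. We first find one region in which the lower player has quit and another in which it competes. For $q=\half$ the two regions nearly meet. For $q>\half$ we close the gap by passing to a Brownian limit.

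\subsection{When do the players compete?}

\begin{lemma}\label{lem:quit}
The lower player has quit whenever $y\ge\bar y_t$, where, uniformly in $t<K$,
\[
\bar y_t=\begin{cases}
k^{-1/2}+\half\sqrt{\omega_t\ln k}\,\Big(1+\dfrac{\ln(K/t)}{\ln k}+o(1)\Big)&\text{if }q=\half,\\[2mm]
C\sqrt{\omega_t}\,\ln(eK/t)&\text{if }q>\half .
\end{cases}
\]
\end{lemma}
\begin{proof}
Fix the state $(a,t)$, a number $\lambda>0$, and $p^*\le\half$ with $p^*<q$. Put $\mu=8(q-p^*)t^2/\lambda^2$ and
\[
M_u=(6+2n/\mu)\exp\big(\lambda(p_u-p^*)+\lambda^2\omega_u/8\big).
\]
By Lemma \ref{lem:urn}(a), $M_u$ is a supermartingale. Let $\chi(x)=e^x$ for $x\le0$ and $\chi(x)=1+x$ for $x\ge0$, and put $\varphi(M)=M-\chi(\ln M)$. Then $\varphi\ge0$, $\varphi(M)=0$ for $M\le1$, and $\varphi(M)\ge M/2$ for $M\ge6$.

The function $\chi$ is convex and $1$-Lipschitz, and $\ln M_u$ has drift $-\lambda^2/(8u(u+1))$. By Jensen's inequality, $\varphi(M_u)$ has drift at most $\lambda^2/(8t^2)$. So $\mu\varphi(M_u)-(q-p^*)u$ is a supermartingale.

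Suppose that $M_t\le1$, which forces $p<p^*$. Let $\sigma$ be the first time at which the competition ends or $p_\sigma\ge p^*$. If $p_\sigma\ge p^*$, then $V(a_\sigma,\sigma)\le n\le\mu\varphi(M_\sigma)$. Otherwise the player is still the lower one, and $V(a_\sigma,\sigma)=0$. Equality in \eqref{eq:basic} gives
\[
V(a,t)\le\E\big[\mu\varphi(M_\sigma)-(q-p^*)(\sigma-t)\big]\le\mu\varphi(M_t)=0 .
\]
So the player has quit. The condition $M_t\le1$ reads
\[
p^*-p\ \ge\ \frac{\lambda\omega_t}8+\frac1\lambda\ln\Big(6+\frac{\lambda^2\omega_t}{4(q-p^*)}\cdot\frac Kt\Big).
\]
For $q>\half$ take $p^*=\half$ and $\lambda=\omega_t^{-1/2}$. For $q=\half$ take $p^*=\half-k^{-1/2}$ and $\lambda=2\sqrt{(\ln k)/\omega_t}$.
\end{proof}

\begin{lemma}\label{lem:compete}
There are $c_0,\eps_0>0$, depending only on $q$, such that the players compete in each of the following cases:
\begin{enumerate}
\item[(a)] $q>\half$, $t\le\eps_0k$ and $y\le c_0\sqrt{\ln(K/t)/t}$;
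\item[(b)] $q=\half$, $t\le\eps_0k$ and $y\le c_0\sqrt{(\ln k)/t}$;
\item[(c)] $q=\half$, $\eps k\le t\le(1-\eps)k$ and $y\le\half(1-\eps)\sqrt{\omega_t\ln k}$, for any fixed $\eps>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to show that $V>0$ for the lower player. For $t<t'<K$, \eqref{eq:basic} and Lemma \ref{lem:quit} give
\begin{equation}\label{eq:try}
V(a,t)\ge-(t'-t)(q-p)+(1-q)(K-t')\,\Prob(p_{t'}\ge\half+\bar y_{t'}).
\end{equation}

Consider first (a), and (b) with $t\le\sqrt k$. Take $t'=\lceil\sqrt{tK}\rceil$ and $\gamma=1/(4\sqrt t)$. For small $\eps_0$ we have $\bar y_{t'}\le\gamma/2$. By Lemma \ref{lem:urn}(a) at time $t'$ and Lemma \ref{lem:urn}(b), the probability in \eqref{eq:try} is at least
\[
\Prob(\theta\ge\half+\gamma)-2e^{-t'\gamma^2/2}\ge c(t/K)^{1/4},
\]
provided that $c_0$ and $\eps_0$ are small. So $V\ge-t'+cK^{3/4}t^{1/4}>0$.

In the remaining cases $q=\half$ and $t\ge\sqrt k$, and we will have $t'-t\ge ck$. Apply Stirling's formula to
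\[
\Prob(a_{t'}=a')=\binom{t'-t}{a'-a}\frac{\mathrm B(a',t'-a')}{\mathrm B(a,t-a)},
\]
where $\mathrm B$ is the beta function, and sum over $t'/\sqrt t$ consecutive values of $a'$. For $x,y=O(\sqrt{(\ln k)/t})$ with $x\ge0$, this gives
\[
\Prob(p_{t'}\ge p+x)\ge k^{-o(1)}\exp\big(-2x^2/(\omega_t-\omega_{t'})\big).
\]
We use this with $x=y+\bar y_{t'}$. The cost term in \eqref{eq:try} is at most $ky$.

In case (b), take $t'=\lfloor K/2\rfloor$. For small $c_0,\eps_0$ we have $2x^2/(\omega_t-\omega_{t'})\le\frac18\ln k$. The gain is then at least $k^{7/8-o(1)}$, and the cost is at most $k^{3/4+o(1)}$.

In case (c), take $t'=\lfloor(1-\eps')K\rfloor$, with $\eps'$ so small that $2x^2/(\omega_t-\omega_{t'})\le\half(1-\eps)\ln k$. The gain is at least $k^{(1+\eps)/2-o(1)}$, and the cost is at most $k^{1/2+o(1)}$.
\end{proof}

\subsection{The Critical Case}

\begin{theorem}\label{thm:half}
For $q=\half$, $W_k=\frac32k-(\frac\pi4f(\half)+o(1))\sqrt{k\ln k}$.
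\end{theorem}
\begin{proof}
We have $\sum_t\sqrt{\omega_t}\sim\sqrt k\int_0^1\sqrt{1/s-1}\,ds=\frac\pi2\sqrt k$ and $\sum_t\sqrt{\omega_t}\ln(K/t)=O(\sqrt k)$. So Lemmas \ref{lem:quit} and \ref{lem:urn}(c) give
\[
\E\tau\le\sqrt k+\sum_{t\ge\sqrt k}\Prob(y_t<\bar y_t)\le\big(\tfrac\pi2f(\half)+o(1)\big)\sqrt{k\ln k}.
\]

For the lower bound, fix $\eps>0$ and let $\eps k\le T\le(1-\eps)k$. Condition on any value of $a_T$ with $y_T\le\half(1-2\eps)\sqrt{\omega_T\ln k}$. Apply Lemma \ref{lem:urn}(d) on dyadic intervals. With probability $1-O(e^{-c\sqrt{\ln k}}\ln k)$, we have $|p_t-p_T|\le(\ln k)^{1/4}/\sqrt t$ for all $t\le T$.

On this event the players compete at all times $t\le T$. Indeed, choose $\eps_1>0$ small compared with $\eps$ and $\eps_0$. Lemma \ref{lem:compete}(b) covers $t\le\eps_1k$. Since $\omega_t\ge\omega_T$, Lemma \ref{lem:compete}(c) with $\eps_1$ in place of $\eps$ covers the rest.

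Hence the competition lasts through time $T$ with probability at least $(1-2\eps-o(1))f(\half)\sqrt{\omega_T\ln k}$. Sum over $T$ and let $\eps\to0$.
\end{proof}

\subsection{The War of Attrition}

Let $q>\half$. Rescale states by $x=2\sqrt K(p-\half)$ and $s=t/K$, where $p$ is the share of player 1. Suppose that the starting states converge to $(x,s)$ with $0<s<1$. By the martingale central limit theorem, the rescaled urn converges in law, uniformly on $[s,1]$, to
\[
X_{s'}=x+B_{1/s-1/s'},
\]
where $B$ is a standard Brownian motion. The next lemma is proved in Appendix \ref{app:high}.

\begin{lemma}\label{lem:limit}
There are functions $g^-<0<g^+$ on $(0,1)$, depending only on $q$, such that the rescaled quitting sets of players 1 and 2 converge to $\{x\le g^-(s)\}$ and $\{x\ge g^+(s)\}$ in the sense of Kuratowski.

Suppose that the starting states converge to $(x,s)$ with $g^-(s)<x<g^+(s)$. Then the expected number of rounds of competition, divided by $K$, converges to the expected time $\mathcal T(x,s)$ that $X$ takes to reach one of these two sets.
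\end{lemma}

\begin{theorem}\label{thm:high}
For $q>\half$, $W_k=(1+q)k-(A_qf(\half)+o(1))\sqrt k$, where
\[
A_q=\lim_{s\downarrow0}\ \frac q2\int_{|x|\le c_0\sqrt{\ln(1/s)/s}}\mathcal T(x,s)\,dx\ \in(0,\infty).
\]
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:quit} and \ref{lem:urn}(c), for fixed $s_1\in(0,1]$,
\begin{equation}\label{eq:early}
\sum_{T<s_1K}\Prob(y_T<\bar y_T)=O\big(\sqrt{s_1K}\,\ln(e/s_1)\big).
\end{equation}
In particular $\E\tau=O(\sqrt k)$.

Let $r_t=\half c_0\sqrt{\ln(K/t)/t}$. Suppose that $t_1\le T$, that $t_1/K$ is small, and that $y_T\le r_{t_1}/2$. Summing Lemma \ref{lem:urn}(d) over dyadic intervals gives
\begin{equation}\label{eq:survive}
\Prob(y_t>r_t\text{ for some }t\le t_1\mid a_T)\le C(t_1/K)^{c}.
\end{equation}
Take $t_1=T\in[\eps K,2\eps K]$ with $\eps$ small. By Lemmas \ref{lem:compete}(a) and \ref{lem:urn}(c), the competition lasts through time $T$ with probability at least $c/\sqrt k$. So $\E\tau=\Omega(\sqrt k)$.

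Now let $t_1=\lfloor sK\rfloor$. If $y_{t_1}\le r_{t_1}$, let $\tau'$ be the number of rounds of competition in the game started from $(a_{t_1},t_1)$. Otherwise let $\tau'=0$. By Lemma \ref{lem:compete}(a), the states with $y_{t_1}\le r_{t_1}$ rescale to points strictly between $g^-(s)$ and $g^+(s)$. So Lemmas \ref{lem:limit} and \ref{lem:urn}(c) give
\[
\frac{\E\tau'}{\sqrt K}\ \longrightarrow\ \frac{f(1/2)}2\int_{|x|\le c_0\sqrt{\ln(1/s)/s}}\mathcal T(x,s)\,dx .
\]
If $y_t\le r_t$ for all $t\le t_1$, then $\tau$ and $\tau'$ count the same times $T\ge t_1$. In any case, they count only times with $y_T<\bar y_T$. Fix $s_1$, and let $s$ be so small that $\bar y_T\le r_{t_1}/2$ for $T\ge s_1K$. Using \eqref{eq:early} for $T<s_1K$ and \eqref{eq:survive} for the other times,
\[
\limsup_{k\to\infty}\frac{|\E\tau-\E\tau'|}{\sqrt K}\le C\sqrt{s_1}\ln(e/s_1)+Cs^c .
\]
Let $s\to0$ and then $s_1\to0$. This shows that the limit defining $A_q$ exists and that $q\E\tau/\sqrt k\to A_qf(\half)$.
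\end{proof}

\section{Conclusions}

The cost of competing for reputation takes different forms on the two sides of $q=\half$. Below this value the long-run loss is a constant fraction of the optimum, and the limit is accurate to within a polylogarithmic number of hires. From $q=\half$ on, the limiting loss is zero, but the expected struggle for first place lasts at least of order $\sqrt k$ rounds. It is longest at $q=\half$ itself.

Several questions remain. We do not know whether $A_q$ has a closed form. Our expansions are for fixed $q$, and do not describe the window in which $q$ tends to $\half$ as $k$ grows. For $q\ge\half$ and for rational $q$ we have treated only the canonical equilibrium. The case of more than two firms, raised in \cite{KO}, also remains open.

\begin{thebibliography}{99}
\bibitem{BN} H. Berestycki and L. Nirenberg. On the method of moving planes and the sliding method. \emph{Bol. Soc. Brasil. Mat.} 22, 1991.
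\bibitem{BJK} R. N. Bradt, S. M. Johnson and S. Karlin. On sequential designs for maximizing the sum of $n$ observations. \emph{Ann. Math. Statist.} 27, 1956.
\bibitem{BK} A. N. Burnetas and M. N. Katehakis. Asymptotic Bayes analysis for the finite-horizon one-armed-bandit problem. \emph{Probab. Engrg. Inform. Sci.} 17, 2003.
\bibitem{CR} H. Chernoff and S. N. Ray. A Bayes sequential sampling inspection plan. \emph{Ann. Math. Statist.} 36, 1965.
\bibitem{DFM} T. De Angelis, G. Ferrari and J. Moriarty. Nash equilibria of threshold type for two-player nonzero-sum games of stopping. arXiv:1508.03989.
\bibitem{DGM} J.-P. D\'ecamps, F. Gensbittel and T. Mariotti. Mixed Markov-perfect equilibria in the continuous-time war of attrition. arXiv:2407.04878.
\bibitem{Fel} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. Wiley, 1971.
\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn and J. Ginibre. Correlation inequalities on some partially ordered sets. \emph{Comm. Math. Phys.} 22, 1971.
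\bibitem{Hoe} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 1963.
\bibitem{JFRT} B. Jiang, D. R. Figueiredo, B. Ribeiro and D. Towsley. On the duration and intensity of competitions in nonlinear P\'olya urn processes with fitness. arXiv:1604.02097.
\bibitem{Kau} E. Kaufmann. On Bayesian index policies for sequential resource allocation. arXiv:1601.01190.
\bibitem{KO} J. Kleinberg and S. Oren. Dynamic models of reputation and competition in job-market matching. \emph{ITCS}, 2015. Statement numbers refer to arXiv:1412.2062.
\bibitem{Lai} T. L. Lai. Adaptive treatment allocation and the multi-armed bandit problem. \emph{Ann. Statist.} 15:1091--1114, 1987.
\bibitem{Loy} R. M. Loynes. Stopping times on Brownian motion: some properties of Root's construction. \emph{Z. Wahrsch. Verw. Gebiete} 16, 1970.
\bibitem{Rus} L. Russo. On the critical percolation probabilities. \emph{Z. Wahrsch. Verw. Gebiete} 56, 1981.
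\end{thebibliography}

\appendix

\section{Proofs from Section \ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma \ref{lem:urn}]
(a) The share is a martingale that converges to $\theta$, and its step from time $u$ lies in an interval of length $1/(u+1)$. Apply Hoeffding's lemma \cite{Hoe} and $(u+1)^{-2}\le1/u-1/(u+1)$.

(b) The first claim is Stirling's formula. For the second, integrate over $[r+\frac1{4\sqrt t},r+\frac1{2\sqrt t}]$, using $\KL(p,\theta)\le(\theta-p)^2/(\theta(1-\theta))$. This gives the lower bound $c\sqrt p\,e^{-Ct(r-p)^2}$. If $p<r/2$, the factor $\sqrt p\ge t^{-1/2}$ is absorbed by increasing $C$.

(c) This follows from $\Prob(a_T=a)=\binom{a-1}{x_1-1}\binom{T-a-1}{x_2-1}\big/\binom{T-1}{t_0-1}$.

(d) We may assume $v\ge4t_0$, since otherwise $y>1$. Given $a_T$, the wins and losses come in uniformly random order. So the fraction of wins $\hat p_u=S_{u-t_0}/(u-t_0)$ is a backward martingale. Its step from time $u$ lies in an interval of length at most $2/u$, and $|\hat p_u-p_u|\le t_0/u$. Apply the maximal Azuma--Hoeffding inequality with deviation $y/2$.
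\end{proof}

\section{Proofs from Section \ref{sec:low}}\label{app:low}

\begin{proof}[Proof of Lemma \ref{lem:regret}]
By \eqref{eq:nearopt}, it suffices to bound the regret of any one rule. Fix $\eps>0$, and let the \emph{checkpoints} be the integers $\lceil(1+\eps)^\ell\ln^{3/2}k\rceil\le k$ for $\ell\ge0$. Stop at the first checkpoint $i$ with $S_i/i\le q-\Delta_i$, where $\Delta_i^2=2\nu\ln(k/i)/i$.

For $0\le y\le q\le\theta$ we have
\[
\KL(y,\theta)=\int_y^\theta\frac{u-y}{u(1-u)}\,du\ge\frac{(q-y)^2}{2\nu}+2(\theta-q)^2 .
\]
So for $\theta>q$, the Chernoff bound shows that the rule stops at $i$ with probability at most $(i/k)e^{-2i(\theta-q)^2}$. Each checkpoint therefore contributes $O(1)$ to the regret from $\theta>q$, for a total of $O(\ln k)$.

For $\theta<q$, the rounds up to the first checkpoint cost $O(\ln^{3/2}k)$. A later round, whose most recent checkpoint is $i$, costs at most
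\[
\int_0^q(q-\theta)e^{-2i((q-\theta-\Delta_i)^+)^2}f(\theta)\,d\theta\le(f(q)+o(1))\frac{\Delta_i^2}2+O\Big(\frac{\sqrt{\ln k}}i\Big).
\]
The sum over all rounds is at most $(1+O(\eps))\half\nu f(q)\ln^2k$. Let $\eps\to0$.

For the second claim, let $\theta\le q-\eps$. By \eqref{eq:crude} and Hoeffding's inequality, $\Prob_\theta(\tau_1>C\ln k)\le1/k$, so $h(\theta)=O(\ln k)$. On the other side, Lemma \ref{lem:test}(a), applied at the quitting state, gives
\[
\int_{q+\eps/2}^1(k-h)f=\E[(k-\tau_1)\mathbf 1_{\theta\ge q+\eps/2}]=O(\ln k).
\]
Since $h$ is nondecreasing, $k-h(\theta)=O(\ln k)$ for $\theta\ge q+\eps$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:slope}]
Write $\delta=\delta_T$, $p=q-\delta$, $L=\ln(k/T)$, $\Lambda=T\delta^2/(2\nu)$ and $\pi=f_{\beta_T,T}$. By \eqref{eq:crude}, $\Lambda=O(\ln k)$. Let $I=\{|\theta-p|\le C\sqrt{(\ln k)/T}\}$, with $C$ so large that $q$ lies well inside $I$ and $\pi$ has mass at most $k^{-10}$ outside $I$. On $I$, Lemma \ref{lem:urn}(b) gives
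\[
\pi(\theta)\asymp\sqrt T\,e^{-T(\theta-p)^2/(2\nu)} .
\]
Lemma \ref{lem:test}(a) with $\gamma=T^{-1/2}$ now gives $ke^{-\Lambda}\le Tk^{o(1)}$. Thus $\Lambda\ge L-o(\ln k)$, and $\Lambda\asymp\ln k$.

Let $\sigma\ge1$ be the number of rounds played by the optimal threshold rule from $(\beta_T,T)$. The function $m(\theta)=\E_\theta\sigma$ is nondecreasing. Since $Q(\beta_T,T)=0$, the rule's gain and loss are equal:
\[
N:=\int_q^1(\theta-q)m\pi=\int_0^q(q-\theta)m\pi\ \ge\ c\,\delta\,m(p).
\]

\emph{Comparing $m(\theta)$ with $m(p)$.} Let $j_0=\lfloor T/\ln^3k\rfloor$ and $\theta\in I$. On the first $j_0$ rounds, the likelihood ratio of $\Prob_\theta$ to $\Prob_p$ is $1+o(1)$ as long as $|S_{j_0}-j_0p|\le\sqrt{j_0}\ln^{3/4}k$. This condition fails with $\Prob_\theta$-probability $e^{-\Omega(\ln^{3/2}k)}$. Hence $\E_\theta\min(\sigma,j_0)\le3m(p)$. Since $\Prob_\theta(\sigma>j)$ is nonincreasing in $j$,
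\[
\E_\theta\min(\sigma,J)\le k^{o(1)}(J/T)\,m(p)\qquad\text{for all }J\ge j_0 .
\]
We first take $J=k$. For $p\le\theta<q$ we may also take $J=\lceil C(q-\theta)^{-2}\ln k\rceil$. With probability at least $1-1/k$, the share after that many rounds is at most $(\theta+q)/2$, and then the rule has stopped by \eqref{eq:crude}. Therefore
\begin{equation}\label{eq:mbound}
m(\theta)\le k^{o(1)}e^Lm(p)\ \text{ on }I,\qquad m(\theta)\le\frac{k^{o(1)}m(p)}{T(q-\theta)^2}\ \text{ on }[p,q).
\end{equation}

\emph{Locating the gain and the loss.} For fixed $\eps\ge0$, the part of the gain that comes from $\theta\ge q+\eps\delta$ is at most
\[
k^{o(1)}e^{L-(1+\eps)^2\Lambda}\,\delta\,m(p)+k^{-9}.
\]
With $\eps=0$ this gives $\Lambda\le L+o(\ln k)$, which proves the first claim of the lemma. With $\eps>0$ it shows that all but $o(N)$ of the gain comes from $\theta=q+o(\delta)$.

Now fix $\eps>0$ and consider the loss. The part from $\theta<p-\eps\delta$ is $o(N)$, because $m\le m(p)$ there. By \eqref{eq:mbound}, $\int_p^q(q-\theta)m\,d\theta\le k^{o(1)}m(p)/T$. So the part from $p+\eps\delta<\theta<q$ is at most $k^{o(1)}m(p)T^{-1/2}e^{-\eps^2\Lambda}=o(N)$. Thus all but $o(N)$ of the loss comes from $\theta=p+o(\delta)$.

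\emph{The slope.} Fix $\lambda\in(0,1)$, and let $z=q-\lambda\delta$ and $\phi(\theta)=e^{-\KL(z,\theta)}$. The density $f_{\beta_T\pm z,T\pm1}$ is proportional to $\phi^{\pm1}\pi$. On $I$ we have $\phi^{\pm1}=1\mp(\theta-z)^2/(2\nu)+o(\delta^2)$, and $(\theta-z)^2=O(\delta^2)$. The contribution from outside $I$ is negligible by Lemma \ref{lem:urn}(a). Hence
\[
\int(\theta-q)m\,\phi^{\pm1}\pi=\mp\frac{N\delta^2}{2\nu}\big(\lambda^2-(1-\lambda)^2+o(1)\big)=\pm\frac{N\delta^2}{2\nu}\big(1-2\lambda+o(1)\big).
\]
Up to a positive factor, this is what the same rule, viewed as a function of the wins and losses, earns from the state $(\beta_T\pm z,T\pm1)$.

For $\lambda>\half$ we conclude that $Q(\beta_T-z,T-1)>0$, so $\beta_T-\beta_{T-1}>q-\lambda\delta$. For $\lambda<\half$ we start at time $T+1$, and the rule must be shortened by one round. This reduces $m$ by at most $m/(K-T)$, and so costs at most $N/(K-T)=o(N\delta^2)$. Hence $Q(\beta_T+z,T+1)>0$, so $\beta_{T+1}-\beta_T<q-\lambda\delta$. Since $\delta_{T+1}\sim\delta_T$, the second claim follows.
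\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:weights}]
We begin with a walk of constant bias. For $\theta<\mu<q$, let $\sigma_\mu$ be the first $j\ge1$ with $S_j\le\mu j$. There is a constant $\kappa>0$ such that, as $\theta\to q$,
\begin{equation}\label{eq:walk}
\E_\theta\sigma_\mu\sim\frac\kappa{\mu-\theta},\qquad \E_\theta\sigma_\mu^2=O\big((\mu-\theta)^{-3}\big),\qquad \Prob_\theta(S_j\le\mu j\text{ for all }j)=\frac1{\E_\theta\sigma_\mu}.
\end{equation}
To see this, note that by Wald's identity, $(\mu-\theta)\E_\theta\sigma_\mu$ is the mean of the overshoot $\mu\sigma_\mu-S_{\sigma_\mu}\in[0,1]$. For each $j$, once $\mu$ is close enough to $q$, the condition $S_j\le\mu j$ is the same as $S_j<qj$. Under $\Prob_q$ this occurs at an almost surely finite first time, and $\kappa$ is the mean overshoot at that time. The second estimate follows from Wald's second identity, $\E_\theta(S_{\sigma_\mu}-\theta\sigma_\mu)^2=\theta(1-\theta)\E_\theta\sigma_\mu$. The third is the duality lemma \cite[XII.2]{Fel}: by time reversal, $\Prob_\theta(\sigma_\mu>j)$ is the probability that $S_i-\mu i$ has a strict maximum record at $i=j$, and the number of such records is geometric.

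Fix a small $\eps>0$, and put
\[
\delta=\delta_T,\quad p=\lfloor b_T\rfloor/T,\quad J=\lfloor T/\sqrt{\ln k}\rfloor,\quad \mu_\pm=q-(\half\mp\eps)\delta,\quad \theta_\pm=p\pm\eps\delta .
\]
By Lemma \ref{lem:slope}, $\mu_-\le b_{u+1}-b_u\le\mu_+$ for $|u-T|\le J$. Also $p=q-\delta+o(\delta)$ and $J\delta^2\to\infty$.

\emph{The future.} By \eqref{eq:walk},
\[
m_T(\theta_-)\ge\E_{\theta_-}\min(\sigma_{\mu_+},J)\ge\E_{\theta_-}\sigma_{\mu_+}-\frac1J\E_{\theta_-}\sigma_{\mu_+}^2\ge(1-O(\eps))\frac{2\kappa}\delta .
\]
The function $m_T$ is nondecreasing, and $f_T$ is concentrated within $o(\delta)$ of $p$. So
\begin{equation}\label{eq:future}
\int(\theta-q)^2m_Tf_T\ge(1-O(\eps))\,2\kappa\delta .
\end{equation}

\emph{The past.} Condition on $a_T=\lfloor b_T\rfloor$, which has probability $(f(q)+o(1))/T$. The path is then uniform among the paths with these endpoints. Let $S'_j=a_T-a_{T-j}$, and consider the events
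\[
\mathcal N=\{S'_j\le\mu_-j\text{ for all }j\le J\},\qquad \mathcal F=\{d_v>0\text{ for all }v\le T-J\}.
\]
On $\mathcal N\cap\mathcal F$ the event $\mathcal E_T$ holds, and $Y\ge(1-q-o(1))T$. The paths form a distributive lattice under pointwise maximum and minimum, and both events are increasing. By the FKG inequality \cite{FKG}, which applies to the uniform measure on any finite distributive lattice, $\Prob(\mathcal N\cap\mathcal F)\ge\Prob(\mathcal N)\Prob(\mathcal F)$.

For $\mathcal N$, reveal the path backwards. As long as $S'_j\ge jp-\eps\delta T/4$, the next step is a win with probability at most $\theta_+$. By Hoeffding's inequality for sampling without replacement \cite{Hoe}, this condition fails for some $j\le J$ with probability at most $Je^{-c\delta^2T^2/J}=o(\delta)$. Coupling with independent steps and using \eqref{eq:walk},
\[
\Prob(\mathcal N)\ge\Prob_{\theta_+}(S_j\le\mu_-j\text{ for all }j)-o(\delta)\ge(1-O(\eps))\frac\delta{2\kappa}.
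\]

For $\mathcal F$, suppose that $d_v\le0$ for some $v\le T-J$. Then $v\ge c\ln k$, and we claim that
\[
p_T-p_v\ge c\sqrt{\ln k}\,(v^{-1/2}-T^{-1/2})\ge c(\ln k)^{1/4}\sqrt{1/v-1/T}.
\]
For $v<k^{\eta/4}$ the first inequality follows from Lemma \ref{lem:test}(b). For larger $v$ it follows by summing $\delta_u-\delta_{u+1}=(\half+o(1))\delta_u/u$, which is a restatement of the slope estimate in Lemma \ref{lem:slope}. The second inequality uses $T-v\ge J$. Now group the times $v$ into $O(\ln k)$ intervals, on each of which $1/v-1/T$ varies by a factor of at most $2$. Lemma \ref{lem:urn}(d) gives $1-\Prob(\mathcal F)=O(e^{-c\sqrt{\ln k}}\ln k)=o(1)$.

Altogether $z_T\ge(1-O(\eps))(1-q)f(q)\,\delta/(2\kappa)$. Multiply by \eqref{eq:future} and let $\eps\to0$.
\end{proof}

\section{The Brownian Limit (proof of Lemma \ref{lem:limit})}\label{app:high}

Recall that sets converge in the sense of Kuratowski if every point of the limit is approached by points of the sets, and every accumulation point lies in the limit. Every sequence of subsets of $\mathbb R\times(0,1)$ has a convergent subsequence, and the limit is closed.

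The quitting sets have threshold form. So along a subsequence they converge to $\{x\le g^-(s)\}$ and $\{x\ge g^+(s)\}$, where $g^-\le0$ is upper semicontinuous and $g^+\ge0$ is lower semicontinuous. By Lemma \ref{lem:quit},
\begin{equation}\label{eq:pinch}
|g^\pm(s)|\le C\sqrt{1/s-1}\,\ln(e/s).
\end{equation}
We establish some properties of such limits, and then show that there is only one. The arguments apply equally to both players.

\paragraph{Step 1: the boundaries avoid $0$.}
Fix $s<s_2<1$. Consider states converging to $(x,s')$, with $0<x\le1$ and $s\le s'\le(s+s_2)/2$. Stop the urn when the competition ends, when the rescaled share falls to $x/2$, or at time $s_2$. Subtract player 2's equality \eqref{eq:basic} from player 1's. Player 1 is the higher player throughout, so all terms of the difference are nonnegative.

By the reflection principle, with limiting probability at least $cx$ the path stays above $x/2$ and at time $s_2$ lies in the region of Lemma \ref{lem:quit}. On this event player 2 has quit, and the final term of the difference is at least $(1-q)(1-s_2)K$. So $\liminf V/K\ge cx$ for player 1.

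Suppose that $g^-(s)=0$. Then there are quitting states of player 1 converging to $(0,s)$. Apply \eqref{eq:basic} to them with $\sigma=t+\lfloor\gamma K\rfloor$, and use Fatou's lemma. This gives $0\ge-\gamma+c\sqrt\gamma$, which is false for small $\gamma$. Hence $g^-<0<g^+$. By semicontinuity, both are bounded away from $0$ on compact sets.

\paragraph{Step 2: exit times are stable.}
Let $l<0\le g$ be upper and lower semicontinuous respectively, and tend to $0$ as $s\to1$. For $X$ started at $(x,s)$, let $\sigma$ be its exit time from $\{l<X<g\}$. Then $\sigma<1$ almost surely. Put
\[
\J(x,s;l,g)=\E\big[(1-q)(1-\sigma)\mathbf 1\{X_\sigma\ge g(\sigma)\}-(q-\half)(\sigma-s)\big].
\]
Lowering $g$ can only increase this payoff, path by path.

Suppose that $x<g(s)$, and let $\sigma^\eta$ be the first time at which $X\ge g+\eta$, capped at $1$. The path is unlikely to come near $g$ during a short initial interval. After that interval, a shift by $\eta$ changes its law by $o(1)$ in total variation as $\eta\to0$, by the Cameron--Martin theorem. So $\sigma^\eta\to\sigma^0$ in law as $\eta\downarrow0$, and by monotonicity also almost surely. Thus $\sigma^0$ is almost surely the infimum of the times at which $X>g$. The same argument applies to $l$.

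Consequently, for a start strictly between $l$ and $g$, the time and side of exit are almost surely continuous under uniform convergence of paths and Kuratowski convergence of threshold sets. Indeed, closedness of the limit sets prevents an earlier exit, and a strict crossing prevents a later one.

This proves the assertion about $\mathcal T$ along the subsequence. It also lets us pass to the limit in \eqref{eq:basic}, with two consequences.
\begin{enumerate}
\item[(i)] If $g^-(s)<x<g^+(s)$, then $\J(x,s;g^-,g^+)=\lim V/K\ge0$.
\item[(ii)] If $\eps>0$, $l(s)<x<0$ and $x+\eps\le g^-(s)$, then $\J(x,s;l,(g^+-\eps)^+)\le0$.
\end{enumerate}
For (ii), start from quitting states of player 1 that converge to $(x+\eps,s)$. Stop on reaching a state at height at least $\eps$ where player 2 has quit, or on coming within distance $K^{-1/4}$ of the set $\{X\le l+\eps\}$. Then use $V\ge0$ and shift space by $\eps$.

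\paragraph{Step 3: the limit is unique.}
Let $(g^-,g^+)$ and $(\tilde g^-,\tilde g^+)$ be two subsequential limits. Fix $s_0>0$, and suppose that
\[
\Delta=\sup_{s_0\le s<1}\ \max_\pm|g^\pm(s)-\tilde g^\pm(s)|>0 .
\]
By \eqref{eq:pinch}, $\Delta$ is finite, and $g^+<\Delta/2$ on $[s_1,1)$ for some $s_1\in(s_0,1)$. For $0\le\eta\le\Delta/2$, let $\hat g_\eta=(g^+-\Delta+\eta)^+$. Then $\hat g_\eta\le\tilde g^++\eta$ on $[s_0,1)$, and $\hat g_\eta=0$ on $[s_1,1)$. We claim that for some $\eta>0$,
\begin{equation}\label{eq:strict}
\J(0,s;\tilde g^-,\hat g_\eta)>\J(0,s;\tilde g^-,\tilde g^+)\qquad\text{for all }s\in[s_0,1).
\end{equation}
For $s\ge s_1$ the left side is $(1-q)(1-s)$, and the right side is smaller.

For $s\le s_1$, fix $s_2\in(s_1,1)$. Let $G_\eta$ equal $\tilde g^++\eta$ before $s_2$, and $0$ from $s_2$ on. Since $G_\eta\ge\hat g_\eta$, it suffices to prove \eqref{eq:strict} with $G_\eta$ in place of $\hat g_\eta$. At $\eta=0$ the inequality is strict: by Step 1, with positive probability the path has not exited by time $s_2$ and is positive at that time. By Step 2, both sides are continuous in $(s,\eta)$. Compactness of $[s_0,s_1]$ now proves the claim.

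Next let $s\ge s_0$ and $\tilde g^-(s)<x<0$. The two exit rules in \eqref{eq:strict} agree until the path reaches $0$, and it does so before exiting with positive probability. By the strong Markov property and (i),
\[
\J(x,s;\tilde g^-,\hat g_\eta)>\J(x,s;\tilde g^-,\tilde g^+)\ge0 .
\]
By (ii) with $\eps=\Delta-\eta$, this forces $g^-(s)<x+\Delta-\eta$. Letting $x\downarrow\tilde g^-(s)$ gives $g^-\le\tilde g^-+\Delta-\eta$ on $[s_0,1)$.

Exchanging the two limits, the two players, or both gives the other three one-sided bounds, each with some $\eta>0$. Together they contradict the definition of $\Delta$. So all subsequential limits agree. The quitting sets depend only on $K$ and $q$, so the limit depends only on $q$. \qed

\end{document}
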